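\documentclass{amsart}
\usepackage[a4paper,twoside]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\deta}{{\det}_\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[$\alpha$-determinantal processes with random matrix kernels]
{Existence of $\alpha$-determinantal processes with the kernels of random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shirai and Takahashi conjectured that $\alpha$-determinants of positive semidefinite matrices are
nonnegative for $0\le\alpha\le2$. For unrestricted real matrices this is known to fail at every
$\alpha>0$ other than $2,2/2,2/3,\dots$. We consider the problem for integrable kernels, such as the
sine, Airy and Bessel kernels. The $\alpha$-determinantal point process is shown to exist for every
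$0<\alpha\le1$, while for these three kernels it does not exist if $\alpha>3/2$, $\alpha\ne2$.
The range $1<\alpha\le3/2$ is left open. The main step is to prove that the power $-s$ of a Hankel
determinant of any size is completely monotone for all real $s\ge1$. For $1<s<3/2$ its inverse Laplace
transform is computed as the partition function of a log-gas of real and complex conjugate charges.
\end{abstract}
\maketitle

\section{Introduction}
Fermion and boson point processes have correlation functions given by determinants and by permanents
respectively \cite{Ma75}. Both are cases of the $\alpha$-determinant of Vere-Jones \cite{VJ88,VJ97},
$$
\deta K=\sum_{\sigma\in S_k}\alpha^{k-c(\sigma)}\prod_{i=1}^kK_{i,\sigma(i)},
$$
where $c(\sigma)$ is the number of cycles of $\sigma$. A point process is called $\alpha$-determinantal
with kernel $K$ if its correlation functions are
\begin{equation}\label{rho}
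\rho_{(k)}(x_1,\dots,x_k)=\deta[K(x_i,x_j)]_{i,j=1,\dots,k}.
\end{equation}
Our concern is with $\alpha>0$, and with $K$ real, symmetric and positive semidefinite. If $\alpha=2/m$
with $m$ a positive integer the process exists. It is a Poisson process with random intensity (a Cox
process), the intensity being the average of the squares of $m$ independent Gaussian fields of
covariance $K$. For other $\alpha$ it is not clear even that (\ref{rho}) is nonnegative.

Shirai and Takahashi \cite{ST03} conjectured that it is so for all $0\le\alpha\le2$, and Shirai
\cite{Sh07} proposed the range $0\le\alpha\le1$ for complex Hermitian matrices. Using results of Scott
and Sokal \cite{SS14}, Br\"and\'en \cite{Br12} disproved both conjectures: the values $2/m$ are the only
positive ones for which $\deta$ is nonnegative on all real positive semidefinite matrices. This leaves
the question of what happens for a given kernel. For matrices of a fixed size $k$, positivity holds once
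$1/\alpha\ge(k-1)/2$ by Gindikin's theorem \cite{FK94}, and Royen \cite{Ro16} has roughly halved this
bound. But a point process involves all $k$ at once. Positivity for every $\alpha>0$ and every $k$ holds
when the squared Gaussian field is infinitely divisible, which is essentially the case of Green
functions of Markov processes \cite{Ba89,EK09}.

The kernels of random matrix theory (see e.g.\ \cite{Fo10}) oscillate, and are not of this type. They
have the integrable form
\begin{equation}\label{int}
K(x,y)=\frac{A(x)B(y)-B(x)A(y)}{x-y}\qquad(x\ne y),
\end{equation}
the basic example being the sine kernel $\sin\pi(x-y)/\pi(x-y)$. We know of no earlier result deciding,
for a single $\alpha\in(0,2)$ not of the form $2/m$, whether the $\alpha$-determinantal sine process exists.

In this work we show that every continuous positive semidefinite kernel (\ref{int}) defines an
$\alpha$-determinantal process for all
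$$
0<\alpha\le1
$$
(Proposition \ref{pexist}). On the other hand, for the sine, Airy and Bessel kernels, (\ref{rho}) takes
negative values whenever
$$
3/2<\alpha<2\qquad\text{or}\qquad\alpha>2
$$
(Proposition \ref{pnon}). Thus for these kernels the conjectured range $[0,1]$ is correct, and the
conjectured range $[0,2]$ is not. We do not decide the values $1<\alpha\le3/2$.

Both results come from a study of the Hankel determinant
\begin{equation}\label{D}
D_n(m)=\det H_n(m),\qquad H_n(m)=[m_{i+j}]_{i,j=0,\dots,n}.
\end{equation}
The question is for which $s=1/\alpha$ the power $D_n^{-s}$ is completely monotone, that is, the Laplace
transform of a positive measure. Gindikin's theorem gives the half integers and all $s\ge n/2$. Scott and
Sokal \cite{SS14} showed that nothing more is true for a pencil spanning all symmetric matrices. Smaller
thresholds are known for sparse pencils, such as those of series-parallel graphs \cite{SS14} or graphs
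of bounded treewidth \cite{Sa26}; for general hyperbolic polynomials see \cite{We26}. We prove that for
the Hankel pencil every $s\ge1$ is allowed, whatever the size (Proposition \ref{pmain}).

The method is to regard $H_n$ as a bordering of $H_{n-1}$. After the corner entry has been integrated
out of the Fourier inversion formula, the bordered matrix is singular, and can be parametrized by the
nodes and weights of a Gauss quadrature. The weights then decouple. Because the matrix is indefinite the
nodes need not be real, and one must sum over the number of complex conjugate pairs, as for the
eigenvalues of a real Gaussian matrix \cite{Ed97}. For $1<s<3/2$ every term in the sum is positive.

This calculation is carried out in Section 2. In Section 3 the resulting formula is continued to $s<1$,
and is shown to take negative values for $1/2<s<2/3$. The consequences for point processes are deduced
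in Section 4.

\section{The inverse Laplace transform of a Hankel determinant}
\subsection{Admissible exponents}
Let $V_n$ be the space of real polynomials $f=\sum_{k=0}^{2n}f_kx^k$, with Lebesgue measure
$df=\prod_kdf_k$, and let $C_n\subset V_n$ be the cone of polynomials nonnegative on $\R$. For
$m=(m_0,\dots,m_{2n})$ write $\la m,f\ra=\sum_km_kf_k$. Then $H_n(m)$ is the matrix of the form
$(p,q)\mapsto\la m,pq\ra$ on polynomials of degree at most $n$. Let $\Omega_n$ be the cone of those $m$
for which it is positive definite, and put $\delta_x=(1,x,\dots,x^{2n})$, so that $\la\delta_x,f\ra=f(x)$.

We use the following facts \cite[Ch.~VII]{FK94}. On real symmetric matrices of size $n+1$, the function
$(\det X)^{-s}$ is the Laplace transform of a tempered distribution, the Riesz distribution, which is
supported on the positive semidefinite cone and is an entire function of $s$. By Gindikin's theorem it
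is a positive measure if and only if $s\in\{0,\frac12,\dots,\frac{n-1}2\}\cup[\frac n2,\infty)$.
Let $R_s$ be its image under the map $Y\mapsto\sum_{i,j}Y_{ij}x^{i+j}$, which is proper on that cone.
Then $R_s$ is a tempered distribution on $V_n$, is supported in $C_n$, is entire in $s$, and satisfies
\begin{equation}\label{L}
D_n(m)^{-s}=\int e^{-\la m,f\ra}R_s(df),\qquad m\in\Omega_n+i\R^{2n+1}.
\end{equation}

Call $s>0$ \emph{admissible} for $D_n$ if $R_s$ is a positive measure. The half integers are admissible,
and by convolution so is any sum of admissible exponents. If $y_1,\dots,y_M$ are distinct reals and
$M\ge2n+1$, then $s$ is admissible if and only if
\begin{equation}\label{F}
F(t)=D_n\Big(\sum_{a=1}^Mt_a\delta_{y_a}\Big)^{-s}
\end{equation}
is completely monotone on $(0,\infty)^M$. Indeed $F$ is the Laplace transform of the image of $R_s$
under the injective map $f\mapsto(f(y_a))$, so this is the Bernstein--Hausdorff--Widder--Choquet theorem
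(see \cite{SS14}). We recall too that a finite pointwise limit of completely monotone functions is
completely monotone.

\subsection{Bordering and quadrature}
Let $n\ge1$, and write $m=(m',m_{2n})$ with $m'\in\R^{2n}$. We have
$$
H_n(m)=\begin{bmatrix}H_{n-1}&v\\ v^T&m_{2n}\end{bmatrix},\qquad v=(m_n,\dots,m_{2n-1})^T .
$$
Suppose $D_{n-1}\ne0$, and put $\tau=v^TH_{n-1}^{-1}v$ and $m^*=(m',\tau)$. With $\sigma_n$ the number
of positive minus the number of negative eigenvalues of $H_n$, taking the Schur complement gives
\begin{equation}\label{schur}
D_n=(m_{2n}-\tau)D_{n-1},\qquad\sigma_n=\sigma_{n-1}+{\rm sgn}(m_{2n}-\tau).
\end{equation}
For a test function $\varphi$ on $V_n$ set $\hat\varphi(m)=\int e^{i\la m,f\ra}\varphi(f)\,df$.

\begin{lemma}\label{lborder}
Let $\varphi$ be smooth with compact support in $\{f_{2n}>0\}$, and put $\psi_s=f_{2n}^{s-1}\varphi$.
For $0<s<1$,
\begin{equation}\label{border}
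R_s(\varphi)=\frac1{(2\pi)^{2n}\Gamma(s)}\int_{\R^{2n}}|D_{n-1}|^{-s}e^{-i\pi s\sigma_{n-1}/2}\,
\hat\psi_s(m^*)\,dm'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $e\in\Omega_n$. By (\ref{L}) and Fourier inversion,
$$
R_s(\varphi)=\lim_{\varepsilon\downarrow0}(2\pi)^{-2n-1}\int D_n(\varepsilon e+im)^{-s}\hat\varphi(m)\,dm.
$$
Here $D_n(\varepsilon e+im)^{-s}=D_n(e)^{-s}\prod_j(\varepsilon+i\mu_j)^{-s}$ with principal branches,
the $\mu_j$ being the eigenvalues of $H_n(e)^{-1/2}H_n(m)H_n(e)^{-1/2}$. This is at most $|D_n(m)|^{-s}$
in modulus, and tends almost everywhere to $|D_n(m)|^{-s}e^{-i\pi s\sigma_n/2}$.

Iterating (\ref{schur}) expresses $D_n$ as a product of factors $m_{2k}-\tau_k$ $(k=0,\dots,n)$, where
$\tau_k$ depends only on $m_0,\dots,m_{2k-1}$. Since $s<1$, integrating over $m_{2n},m_{2n-1},\dots$ in
turn shows that $|D_n|^{-s}\prod_k(1+|m_k|)^{-2}$ is integrable. We may therefore take the limit inside
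the integral, and integrate first over $w=m_{2n}-\tau$. The result follows from (\ref{schur}) and the
distributional identity
$$
\int_\R|w|^{-s}e^{-i\pi s\,{\rm sgn}(w)/2}e^{iwy}\,dw=\frac{2\pi}{\Gamma(s)}\,y_+^{s-1}.\qedhere
$$
\end{proof}

Next we change variables in (\ref{border}). By a set of \emph{nodes} we mean a set
$x=\{x_1,\dots,x_n\}$ of distinct complex numbers which is closed under conjugation. Let
$\mathcal X_k$ consist of those with $k$ nonreal pairs. It carries the Lebesgue measure $dx$ in the
$n-2k$ real nodes and the $k$ nodes in the upper half plane, each set being counted once.
\emph{Weights} are numbers $w_j$ which are real at real nodes and conjugate at conjugate nodes; they
range over $\R^{n-2k}\times\C^k$, with Lebesgue measure $dw$. Products over $j$ run over all $n$ nodes,
and $\Delta=\prod_{i<j}(x_i-x_j)$. The following is the classical Gauss quadrature, in the indefinite
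setting of Prony and Sylvester.

\begin{lemma}\label{lquad}
For almost every $m'$ there are unique nodes and nonzero weights such that
$m^*=\sum_jw_j\delta_{x_j}$, and every choice of nodes and nonzero weights occurs. Moreover
\begin{equation}\label{jac}
D_{n-1}=\Delta^2\prod_jw_j,\qquad\sigma_{n-1}=\sum_{x_j\in\R}{\rm sgn}\,w_j,\qquad
dm'=4^k|\Delta|^4\prod_j|w_j|\,dw\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $H_n(m^*)$ is spanned by a monic polynomial $U$ of degree $n$, so $m^*$ annihilates all
multiples of $U$ in $V_n$. If $U$ has simple zeros $x_j$, it follows that $m^*=\sum_jw_j\delta_{x_j}$.
Conversely, for any such sum with nonzero weights, $H_{n-1}$ is the matrix of the form
$\sum_jw_jp(x_j)^2$, and $H_n$ has $\prod_j(x-x_j)$ in its kernel. So the sum is of the form $m^*$, and
it determines its nodes and weights. In particular the discriminant of $U$, which is a rational function
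of $m'$, is nonzero almost everywhere.

The form $\sum_jw_jp(x_j)^2$ gives the first two formulas in (\ref{jac}), since a conjugate pair
contributes $2\,{\rm Re}(w\,p(z)^2)$, of signature zero. The matrix $\partial m'/\partial(w,x)$ has
columns $(x_j^l)_{l<2n}$ and $w_j(lx_j^{l-1})_{l<2n}$, and so by the confluent Vandermonde formula has
determinant $\pm\Delta^4\prod_jw_j$. Passing to real and imaginary parts gives a factor $4$ for each pair.
\end{proof}

\subsection{Convergence}
To continue (\ref{border}) beyond $s=1$ we need estimates which are uniform as nodes collide or go to
infinity.

\begin{lemma}\label{lblock}
Split $u\in\R^n$ into blocks $u_b$ of dimensions $d_b\in\{1,2\}$, and let $0\le\eta<1$. For every
invertible $n\times n$ matrix $L$ and every $c\in\R^n$,
$$
\int_{\R^n}\prod_b|u_b|^{-\eta d_b}\,(1+|Lu+c|)^{-3n}\,du\le C_{n,\eta}\,|\det L|^{\eta-1}.
$$
\end{lemma}

\begin{proof}
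Multiplying $L$ and $c$ on the left by an orthogonal matrix, we can take $L$ lower triangular, with
diagonal blocks $L_b$. Bound the last factor by $\prod_b(1+|(Lu+c)_b|)^{-3}$, and integrate over the
blocks from last to first. Each integral is of the form
$\int_{\R^d}|u|^{-\eta d}(1+|L_bu+c'|)^{-3}du$. Let $r^d=1/|\det L_b|$. The region $|u|\le r$ contributes
at most $Cr^{d(1-\eta)}$, and its complement at most $Cr^{-\eta d}/|\det L_b|$. Both bounds equal
$C|\det L_b|^{\eta-1}$, and do not depend on $c'$.
\end{proof}

\begin{lemma}\label{lconv}
Let $0<\theta<1/2$, and let $\psi$ be bounded with compact support in $V_n$. The functions
$$
|\Delta|^{2-2\theta}\int\prod_j|w_j|^{-\theta}\Big(1+\Big|\sum_jw_j\delta_{x_j}\Big|\Big)^{-3n}dw,
\qquad
|\Delta|^{2-2\theta}\int\prod_j|f(x_j)|^{\theta-1}\,|\psi(f)|\,df
$$
are integrable over each $\mathcal X_k$.
\end{lemma}

\begin{proof}
Write $[z]=(1+|z|^2)^{1/2}$. There is $c_0>0$ such that, for each $z\in\C$, at most one
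$r\in\{0,1,\dots,n\}$ has $|z-r|<c_0[z]$. Given the nodes, we can therefore choose $r$ in this set so that
$|x_j-r|\ge c_0[x_j]$ for all $j$. Consider the polynomials $(x-r)^{n+1}g(x)\in V_n$ with $\deg g<n$.
The map $E$ taking $g$ to the values of this polynomial at the nodes, regarded as a point of
$\R^{n-2k}\times\C^k$, satisfies
$$
|\det E|=2^{-k}|\Delta|\prod_j|x_j-r|^{n+1}\ge c\,J,\qquad J:=|\Delta|\prod_j[x_j]^{n+1}.
$$
As there are finitely many $r$, all constants below are independent of the nodes.

The norm of the functional $\sum_jw_j\delta_{x_j}$ is at least a constant times the norm of the
functional which it induces on $g$. The latter is $E^Tw$, up to doubling and conjugating the complex
coordinates of $w$. By Lemma \ref{lblock} with $\eta=\theta$, the integral over $w$ is thus at most
$CJ^{\theta-1}$.

For the integral over $f$ write $f=h+(x-r)^{n+1}g$ with $\deg h\le n$. On the support of $\psi$ both $h$
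and $g$ are bounded. For fixed $h$ take the values $u=(f(x_j))$ as variables in place of $g$.
Lemma \ref{lblock} with $\eta=1-\theta$ and $L=E^{-1}$ gives the bound
$C|\det E|^{-1}|\det E|^{\theta}\le CJ^{\theta-1}$.

Finally $|x_i-x_j|\le[x_i][x_j]$, and so
$|\Delta|^{2-2\theta}J^{\theta-1}\le\prod_j[x_j]^{2\theta-2}$. A real node contributes $[x]^{2\theta-2}$
on a line, and a conjugate pair contributes $[z]^{4\theta-4}$ on a half plane. Both are integrable for
$\theta<1/2$.
\end{proof}

\subsection{The density}
We can now evaluate $R_s$.

\begin{prop}\label{pdens}
Let $n\ge1$ and $s=1+\theta$ with $0<\theta<1/2$. Set
\begin{equation}\label{ab}
a_\theta=\frac{\Gamma(1-\theta)\cos\pi\theta}{2\pi^2},\qquad
b_\theta=\frac{\Gamma(1-\theta)}{4\pi^3\,\Gamma(\theta)}.
\end{equation}
On $\{f_{2n}>0\}$ the distribution $R_s$ is a locally integrable function. It vanishes outside $C_n$,
and almost everywhere in $C_n$ it equals
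\begin{equation}\label{q}
q_s(f)=\frac{f_{2n}^{\theta}}{\Gamma(s)}\sum_{0\le k\le n/2}a_\theta^{\,n-2k}\,b_\theta^{\,k}
\int_{\mathcal X_k}\prod_{j=1}^n|f(x_j)|^{\theta-1}\prod_{1\le i<j\le n}|x_i-x_j|^{2-2\theta}\,dx.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lquad} and \ref{lconv} the integral
$$
\int_{\R^{2n}}|D_{n-1}|^{-s}(1+|m^*|)^{-3n}\,dm'
$$
is finite for $1<s<3/2$. It is also finite for $s=0$, and hence for all $0\le s<3/2$. Furthermore
$\hat\psi_s$ is entire in $s$, and decays rapidly, locally uniformly in $s$. Both sides of (\ref{border})
are therefore analytic in $0<{\rm Re}\,s<3/2$, and (\ref{border}) holds throughout this strip.

For $s=1+\theta$, substituting (\ref{jac}) gives
\begin{equation}\label{sub}
R_s(\varphi)=\sum_k\frac{4^k}{(2\pi)^{2n}\Gamma(s)}\int_{\mathcal X_k}dx\,|\Delta|^{2-2\theta}
\int dw\,\prod_j|w_j|^{-\theta}\prod_{x_j\in\R}e^{-i\pi s\,{\rm sgn}(w_j)/2}\;
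\hat\psi_s\Big(\sum_jw_j\delta_{x_j}\Big).
\end{equation}
For fixed nodes the last factor, as a function of $w$, is the Fourier transform of a smooth compactly
supported function, namely the image of $\psi_s$ under $f\mapsto(f(x_j))$. The other factors involve one
real weight, or one conjugate pair, at a time. Their Fourier transforms are (see e.g.\ \cite{GS64})
\begin{align*}
\int_\R|w|^{-\theta}e^{-i\pi s\,{\rm sgn}(w)/2}e^{iwy}\,dw
&=2\Gamma(1-\theta)\,|y|^{\theta-1}\times\begin{cases}\cos\pi\theta,&y>0,\\-1,&y<0,\end{cases}\\
\int_\C|w|^{-2\theta}e^{2i\,{\rm Re}(wy)}\,d^2w
&=\pi\frac{\Gamma(1-\theta)}{\Gamma(\theta)}\,|y|^{2\theta-2}.
\end{align*}
By Parseval's formula, the integral over $w$ in (\ref{sub}) is the integral of $\psi_s(f)$ against the
product of these functions at $y=f(x_j)$. By the second part of Lemma \ref{lconv} we may interchange the
integrations over $f$ and $x$. Thus $R_s$ is a locally integrable function on $\{f_{2n}>0\}$.

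In the interior of $C_n$ we have $f(x_j)>0$ at every real node, and collecting constants gives (\ref{q}).
Outside $C_n$ the function vanishes because $R_s$ is supported in $C_n$. The boundary of the convex set
$C_n$ has measure zero.
\end{proof}

The case $n=1$ provides a check. Only $k=0$ then occurs, and the integral in (\ref{q}) is a beta
integral. The result is
$$
q_s(f)=\frac{(f_0f_2-f_1^2/4)^{s-3/2}}{2\sqrt\pi\,\Gamma(s)\Gamma(s-1/2)},
$$
which is the Riesz density for $2\times2$ matrices, written in terms of $f_1=2Y_{01}$.

The constants (\ref{ab}) are positive on an interval of $s$ of length $1/2$. Since $1/2$ is itself
admissible, this is exactly enough.

\begin{prop}\label{pmain}
For every $n$, every real $s\ge1$ is admissible for $D_n$.
\end{prop}

\begin{proof}
The case $n=0$ is the gamma integral. Let $n\ge1$, and first take $1<s<3/2$. By Proposition \ref{pdens},
and since $R_s$ vanishes on $\{f_{2n}<0\}$, we have $R_s\ge0$ on $\{f_{2n}\ne0\}$.

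The group ${\rm SL}_2(\R)$ acts on $V_n$ by $f(x)\mapsto(cx+d)^{2n}f\big(\frac{ax+b}{cx+d}\big)$.
This is compatible with its action on polynomials of degree at most $n$, which has determinant one.
Hence $D_n$ is invariant under the dual action, and so $R_s$ is invariant. Every nonzero $f$ can be moved
into $\{f_{2n}\ne0\}$. Consequently $R_s\ge0$ on $V_n\setminus\{0\}$.

It remains to consider the origin. Let $\varphi\ge0$ be a test function, and let $\chi$ be a test function
with $0\le\chi\le1$ and $\chi=1$ near $0$. By the homogeneity of $D_n$,
$$
R_s\big(\varphi\,\chi(\cdot/t)\big)=t^{(n+1)s}R_s\big(\varphi(t\,\cdot)\,\chi\big)\to0\qquad(t\downarrow0).
$$
Hence $R_s(\varphi)=\lim_{t\downarrow0}R_s\big(\varphi\,(1-\chi(\cdot/t))\big)\ge0$, and $R_s$ is a
positive measure.

Every other $s\ge1$ is a half integer, or the sum of a positive half integer and a number in $(1,3/2)$.
\end{proof}

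\section{Exponents less than one}
For $-1/2<\theta<0$ the constant $b_\theta$ is negative, and the integrals in (\ref{q}) diverge where a
complex node meets a zero of $f$. The sign of their analytic continuation can be determined when three
zeros of $f$ are close together.

\begin{prop}\label{pgap}
Let $n\ge3$. No $s\in(0,1/2)\cup(1/2,2/3)$ is admissible for $D_n$.
\end{prop}

\begin{proof}
An exponent admissible for $D_n$ is admissible for $D_{n-1}$. To see this, add $L>0$ to the last
coordinate of the argument of $D_n$ in (\ref{F}), which preserves complete monotonicity by (\ref{L}).
Then multiply by $L^s$ and let $L\to\infty$, using (\ref{schur}). Gindikin's theorem excludes $0<s<1/2$
for $D_1$. It therefore suffices to treat $n=3$ and $s=1+\theta$ with $-1/2<\theta<-1/3$.

Let $\mathcal O\subset C_3$ be the open set of $f$ with $f_6>0$ and six distinct nonreal zeros. On
$\mathcal O$, (\ref{q}) reads
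\begin{equation}\label{q3}
q_s(f)=\frac{a_\theta f_6^\theta}{\Gamma(s)}\Big(a_\theta^2\int_{\mathcal X_0}|\Delta|^{2-2\theta}
\prod_{j=1}^3f(x_j)^{\theta-1}dx+b_\theta\int_{{\rm Im}\,z>0}|f(z)|^{2\theta-2}g(z)\,d^2z\Big),
\end{equation}
where
$$
g(z)=(2\,{\rm Im}\,z)^{2-2\theta}\int_\R|x-z|^{4-4\theta}f(x)^{\theta-1}\,dx .
$$
We continue this to the strip $|{\rm Re}\,\theta|<1/2$. When no node is near a zero of $f$, the integrand
of (\ref{q}) is bounded by a constant times $\prod_j[x_j]^{2\,{\rm Re}\,\theta-2}$, so this region causes
no difficulty. Near a zero $\zeta$, the last integrand in (\ref{q3}) is $|z-\zeta|^{2\theta-2}h(z)$ with
$h$ smooth in $z$ and analytic in $\theta$. Its integral over $|z-\zeta|<r$ is continued by
\begin{equation}\label{fp}
\int_{|z-\zeta|<r}|z-\zeta|^{2\theta-2}\big(h(z)-h(\zeta)\big)\,d^2z+\frac{\pi r^{2\theta}}\theta\,h(\zeta),
\end{equation}
and the pole at $\theta=0$ is cancelled by the zero of $b_\theta$. The continuation is jointly continuous
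in $\theta$ and $f\in\mathcal O$. Since $R_s$ is entire in $s$, it coincides with $R_s$ on $\mathcal O$
throughout the strip.

Now fix $-1/2<\theta<-1/3$ and take
$$
f_\varepsilon(x)=\big((x-i)^3-\varepsilon^3\big)\big((x+i)^3-\varepsilon^3\big),\qquad\varepsilon\downarrow0.
$$
The first integral in (\ref{q3}) stays bounded, and so does the part of the second outside the disc
$|z-i|\le1/2$. In this disc the integrand is $|(z-i)^3-\varepsilon^3|^{2\theta-2}h_\varepsilon(z)$, where
$h_\varepsilon\to h_0$ in $C^1$ and $h_0(i)>0$. Substitute $z=i+\varepsilon u$, and use (\ref{fp}) at the
three cube roots of unity. As $|u|^{6\theta-6}$ is integrable at infinity, dominated convergence shows
that the disc contributes
$$
\varepsilon^{6\theta-4}\big(h_0(i)\,I(\theta)+o(1)\big),
$$
where $I(\theta)$ is the continuation of $\int_\C|u^3-1|^{2\theta-2}d^2u$.

Put $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The complex beta integral \cite{DF85} is
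$$
\int_\C|v|^{2a-2}|1-v|^{2b-2}\,d^2v=\pi\frac{\gamma(a)\gamma(b)}{\gamma(a+b)}\qquad(a,b>0,\ a+b<1).
$$
The substitution $v=u^3$ therefore gives $I(\theta)=\frac\pi3\gamma(1/3)\gamma(\theta)/\gamma(\theta+1/3)$,
and so
$$
b_\theta I(\theta)=\frac{\gamma(1/3)}{12\pi^2}\,\frac{\Gamma(2/3-\theta)}{\Gamma(\theta+1/3)} .
$$
This is negative, because $-1/6<\theta+1/3<0$. Since $a_\theta/\Gamma(s)>0$, it follows that
$q_s(f_\varepsilon)\to-\infty$. Hence $R_s$ is negative on an open set.
\end{proof}

\section{Correlations for integrable kernels}
\subsection{Reduction to Hankel form}
Put $s=1/\alpha$. For a $k\times k$ matrix $K$ and a multi-index $\nu$, let $K[\nu]$ be obtained by
repeating row and column $i$ a total of $\nu_i$ times. With $Z={\rm diag}(z_1,\dots,z_k)$ small, one has
the expansion \cite{VJ88}
\begin{equation}\label{VJ}
\det(I-ZK)^{-s}=\sum_\nu s^{|\nu|}\,\deta K[\nu]\,\frac{z^\nu}{\nu!}.
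\end{equation}
For integrable $K$ the determinant on the left is a Hankel determinant in disguise. This rests on the
known correspondence between Loewner and Hankel matrices (cf.\ \cite{Fi84}), which we derive in the form
needed.

\begin{prop}\label{pmatrix}
Let $x_1,\dots,x_k$ be distinct reals. Let $K$ be a real positive semidefinite matrix with
$$
K_{ij}=\frac{A_iB_j-B_iA_j}{x_i-x_j}\qquad(i\ne j)
$$
for some $A,B\in\R^k$. For every $s\ge1$ there are nonnegative random variables $G_1,\dots,G_k$ such that
\begin{equation}\label{G}
\mathbb E\,e^{-\sum_it_iG_i}=\det(I+TK)^{-s},\qquad T={\rm diag}(t_1,\dots,t_k)\ge0 .
\end{equation}
\end{prop}

\begin{proof}
By the continuity theorem for Laplace transforms, the conclusion is preserved under limits of $K$.
Adding a small multiple of the identity, we may thus suppose $K$ positive definite. Put $M=K^{-1}$,
$X={\rm diag}(x_i)$, $a=MA$ and $b=MB$. From $XK-KX=AB^T-BA^T$ we get $MX-XM=ab^T-ba^T$. This determines the
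off-diagonal entries of $M$ from $a$ and $b$. Perturbing $b$, and these entries with it, we may suppose
that no $b_i$ vanishes. Then $N_{ij}=M_{ij}/(b_ib_j)$ satisfies
\begin{equation}\label{Loe}
N_{ij}=\frac{r_i-r_j}{x_i-x_j}\qquad(i\ne j)
\end{equation}
with $r_i=-a_i/b_i$. The symmetric matrices of the form (\ref{Loe}), with arbitrary diagonal, make up a
space of dimension $2k-1$.

Let $n=k-1$, $P(x)=\prod_j(x-x_j)$ and $p_i=P/(x-x_i)$. The $p_i$ are a basis of the polynomials of
degree at most $n$, and
$$
p_ip_j=\frac{P(p_i-p_1)-P(p_j-p_1)}{x_i-x_j}\qquad(i\ne j),
$$
where $P(p_i-p_1)\in V_n$. So for every $m\in\R^{2k-1}$ the matrix $[\la m,p_ip_j\ra]$, which is
congruent to $H_n(m)$, has the form (\ref{Loe}). This map is injective, and by dimension it is onto.
Hence $N=[\la m,p_ip_j\ra]$ for some $m$, and $m\in\Omega_n$ because $N$ is positive definite.

The functional $\delta_{x_i}$ corresponds to the matrix whose only nonzero entry is $P'(x_i)^2$, in
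position $(i,i)$. With $c_i=(b_iP'(x_i))^{-2}$ it follows that
$$
\det(I+TK)=\frac{\det(M+T)}{\det M}=\frac{D_n\big(m+\sum_it_ic_i\delta_{x_i}\big)}{D_n(m)} .
$$
By Proposition \ref{pmain}, $D_n(m)^se^{-\la m,f\ra}R_s(df)$ is a probability measure on $C_n$. If $f$ has
this law, then $G_i=c_if(x_i)$ satisfy (\ref{G}).
\end{proof}

\subsection{The case $0<\alpha\le1$}
From now on $K$ is a real, continuous, positive semidefinite kernel of the form (\ref{int}) on an open
interval $\mathcal I$, with $A$ and $B$ real.

\begin{prop}\label{pexist}
For every $0<\alpha\le1$ there is a Cox process on $\mathcal I$ with correlation functions (\ref{rho}).
\end{prop}

\begin{proof}
Apply Proposition \ref{pmatrix} with $s=1/\alpha$ to the matrices $[\alpha K(x_i,x_j)]$. The resulting
laws are consistent, and so define a nonnegative random field $G$ on $\mathcal I$. Their Laplace
transforms are analytic at the origin, and (\ref{VJ}) gives
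$$
\mathbb E\,G(x_1)\cdots G(x_k)=\deta[K(x_i,x_j)]_{i,j=1,\dots,k},
$$
repeated points being allowed. In particular $G$ is continuous in mean square. It therefore has a
measurable version, which is almost surely locally integrable since $\mathbb E\,G(x)=K(x,x)$. The Poisson
process with random intensity $G(x)\,dx$ has these moments as its correlation functions.
\end{proof}

\subsection{The case $\alpha>3/2$}
For nonexistence it is not enough to rule out a Cox process. We show that the right hand side of
(\ref{rho}) itself changes sign.

\begin{prop}\label{pnon}
Suppose that the zeros of $A$ are isolated, and that $A$ has four zeros $x_1,\dots,x_4\in\mathcal I$ at
which $B\ne0$. If $\alpha>3/2$ and $\alpha\ne2$, then for some $k$ the right hand side of (\ref{rho}) is
negative on a nonempty open subset of $\mathcal I^k$. Hence there is no $\alpha$-determinantal process
with kernel $K$.
\end{prop}

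\begin{proof}
Suppose not. By continuity $\deta[K(y_a,y_b)]\ge0$ for all finite sequences $(y_a)$ in $\mathcal I$.
We will deduce that $s=1/\alpha$ is admissible for $D_3$, contrary to Proposition \ref{pgap}.

First we pass to a polynomial kernel. The matrix $[K(x_i,x_j)]$ is diagonal. Its entries
$\kappa_j=K(x_j,x_j)$ are positive, because $K(y,x_j)=A(y)B(x_j)/(y-x_j)$ is not identically zero. Apply
(\ref{VJ}) at the points $x_1,\dots,x_4,y_1,\dots,y_M$, with variables $z_1,\dots,z_4,u_1,\dots,u_M$.
Taking a Schur complement shows that the coefficient of $u_1\cdots u_M$ is
$$
s^M\prod_{j=1}^4(1-z_j\kappa_j)^{-s}\;
\deta\Big[K(y_a,y_b)+\sum_{j=1}^4\frac{z_j}{1-z_j\kappa_j}K(y_a,x_j)K(x_j,y_b)\Big]_{a,b=1,\dots,M}.
$$
This is analytic for $|z_j|<1/\kappa_j$ and has nonnegative Taylor coefficients. It is therefore
nonnegative for $0\le z_j<1/\kappa_j$. Let $P(y)=\prod_{j=1}^4(y-x_j)$, and choose $z_j$ so that
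$z_j/(1-z_j\kappa_j)=L\,(B(x_j)P'(x_j))^{-2}$. Divide the matrix by $L$ and let $L\to\infty$. If no
$A(y_a)$ vanishes, we can remove the factor $A(y_a)/P(y_a)$ from row and column $a$, and obtain
\begin{equation}\label{K0}
\deta[K_0(y_a,y_b)]\ge0,\qquad K_0(y,y')=\sum_{j=1}^4\ell_j(y)\ell_j(y'),
\end{equation}
where $\ell_j(y)=P(y)/\big((y-x_j)P'(x_j)\big)$. By continuity (\ref{K0}) holds for all finite sequences in
$\mathcal I$.

Next let $e=\sum_{j=1}^4\delta_{x_j}\in\Omega_3$. If $f\in V_3$ is nonzero and nonnegative on
$\mathcal I$ then $\la e,f\ra>0$, since $f$ cannot have four double zeros. So $e$ is an interior point of
the convex cone generated by the $\delta_y$, $y\in\mathcal I$. We can thus write
$e=\sum_{a=1}^Me_a\delta_{y_a}$ with $M\ge7$, distinct $y_a\in\mathcal I$, and all $e_a>0$. Define $F$ by
(\ref{F}) with these points and $n=3$. The $\ell_j$ are orthonormal for the form $H_3(e)$, and hence
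$$
F\big(e_1(1-z_1),\dots,e_M(1-z_M)\big)=D_3(e)^{-s}\det\big(I-[e_az_aK_0(y_a,y_b)]\big)^{-s}.
$$
By (\ref{L}) this is analytic in the polydisc $|z_a|<1$. By (\ref{VJ}) and (\ref{K0}) its Taylor
coefficients are nonnegative.

Substituting $z_a=\exp(-t_a/(Le_a))$ therefore gives a completely monotone function of
$t\in(0,\infty)^M$. Multiply it by $L^{-4s}$ and let $L\to\infty$. As $F$ is homogeneous of degree $-4s$,
the limit is $F(t)$. Thus $F$ is completely monotone, and $s$ is admissible for $D_3$.
\end{proof}

\subsection{The classical kernels}
The sine, Airy and Bessel kernels are of the form (\ref{int}), with $(A,B)$ equal respectively to
$$
\big(\pi^{-1}\sin\pi x,\ \cos\pi x\big),\qquad\big({\rm Ai}(x),\ {\rm Ai}'(x)\big),\qquad
\big(J_a(\sqrt x),\ \tfrac12\sqrt x\,J_a'(\sqrt x)\big).
$$
Here $\mathcal I=\R$ in the first two cases, while $\mathcal I=(0,\infty)$ and $a>-1$ in the third. Each
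$A$ has infinitely many zeros, all simple, so Propositions \ref{pexist} and \ref{pnon} both apply. They
apply also to the Christoffel--Darboux kernels of the Gaussian, Laguerre and Jacobi unitary ensembles of
size at least four. For all these kernels the $\alpha$-determinantal process exists when
$\alpha\in(0,1]\cup\{2\}$, and does not exist when $\alpha\in(3/2,2)\cup(2,\infty)$.

The remaining values $1<\alpha\le3/2$ correspond to $2/3\le s<1$. There the leading term found in
Section 3 is no longer negative, but (\ref{q}) holds only by analytic continuation, and we have not been
able to determine its sign for all $n$.

\begin{thebibliography}{99}
\bibitem{Ba89} R.B. Bapat, \emph{Infinite divisibility of multivariate gamma distributions and
$M$-matrices}, Sankhy\=a Ser. A \textbf{51} (1989), 73--78.

\bibitem{Br12} P. Br\"and\'en, \emph{Solutions to two problems on permanents}, Linear Algebra Appl.
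\textbf{436} (2012), 53--58.

\bibitem{DF85} V.S. Dotsenko and V.A. Fateev, \emph{Four-point correlation functions and the operator
algebra in 2D conformal invariant theories with central charge $C\le1$}, Nuclear Phys. B \textbf{251}
(1985), 691--734.

\bibitem{Ed97} A. Edelman, \emph{The probability that a random real Gaussian matrix has $k$ real
eigenvalues, related distributions, and the circular law}, J. Multivariate Anal. \textbf{60} (1997), 203--232.

\bibitem{EK09} N. Eisenbaum and H. Kaspi, \emph{On permanental processes}, Stochastic Process. Appl.
\textbf{119} (2009), 1401--1415.

\bibitem{FK94} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{Fi84} M. Fiedler, \emph{Hankel and Loewner matrices}, Linear Algebra Appl. \textbf{58} (1984), 75--95.

\bibitem{Fo10} P.J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

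\bibitem{GS64} I.M. Gel'fand and G.E. Shilov, \emph{Generalized functions}, Vol.~1, Academic Press, 1964.

\bibitem{Ma75} O. Macchi, \emph{The coincidence approach to stochastic point processes}, Adv. Appl.
Probab. \textbf{7} (1975), 83--122.

\bibitem{Ro16} T. Royen, \emph{A note on the existence of the multivariate gamma distribution},
arXiv:1606.04747.

\bibitem{Sa26} D.S.P. Salazar, \emph{Bounded treewidth and complete monotonicity for Scott--Sokal
spanning-tree polynomials}, arXiv:2606.26275.

\bibitem{SS14} A.D. Scott and A.D. Sokal, \emph{Complete monotonicity for inverse powers of some
combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem{Sh07} T. Shirai, \emph{Remarks on the positivity of $\alpha$-determinants}, Kyushu J. Math.
\textbf{61} (2007), 169--189.

\bibitem{ST03} T. Shirai and Y. Takahashi, \emph{Random point fields associated with certain Fredholm
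determinants I: fermion, Poisson and boson point processes}, J. Funct. Anal. \textbf{205} (2003), 414--463.

\bibitem{VJ88} D. Vere-Jones, \emph{A generalization of permanents and determinants}, Linear Algebra Appl.
\textbf{111} (1988), 119--124.

\bibitem{VJ97} D. Vere-Jones, \emph{Alpha-permanents and their applications to multivariate gamma,
negative binomial and ordinary binomial distributions}, New Zealand J. Math. \textbf{26} (1997), 125--149.

\bibitem{We26} D. Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and
Jordan rigidity}, arXiv:2609.31592.
\end{thebibliography}

\end{document}
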